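\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{algorithm,algorithmic}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}{Claim}

\newcommand{\cl}[1]{\ensuremath{\mathsf{#1}}}
\newcommand{\PTIME}{\cl{P}}
\newcommand{\NP}{\cl{NP}}
\newcommand{\PSPACE}{\cl{PSPACE}}
\newcommand{\NEXP}{\cl{NEXP}}
\newcommand{\coNEXP}{\cl{coNEXP}}
\newcommand{\LOGDCFL}{\cl{LOGDCFL}}
\newcommand{\lgc}[1]{\ensuremath{\mathrm{#1}}}
\newcommand{\IPC}{\lgc{IPC}}
\newcommand{\Adm}{\mbox{\textsc{Adm}}}
\newcommand{\Unif}{\mbox{\textsc{Unif}}}
\newcommand{\DQBF}{\mbox{\textsc{Dqbf}}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\val}{\mathit{val}}
\newcommand{\tp}{\mathit{tp}}
\newcommand{\up}{\mathit{up}}
\newcommand{\ext}{\mathit{ext}}
\newcommand{\lab}{\mathit{lab}}
\newcommand{\guess}{\mathit{guess}}
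\newcommand{\ok}{\mathit{ok}}
\newcommand{\No}{\mathrm{No}}
\newcommand{\dproblem}[3]{\begin{list}{}{\labelwidth5em\labelsep.7em
\leftmargin7em\rightmargin1.5em\parsep0ex\itemsep.2ex}
\item[\textsl{Problem:}\hfill] #1
\item[\textsl{Input:}\hfill] #2
\item[\textsl{Question:}\hfill] #3
\end{list}}
\newenvironment{claimproof}{\par\noindent\emph{Proof of Claim.}}{\hfill$\blacksquare$\par\medskip}

\title[Admissibility with three variables is \coNEXP-complete]{The admissibility problem for intuitionistic propositional logic with three variables is \coNEXP-complete}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the complexity of admissibility in intuitionistic propositional logic for rules with a bounded number of variables. The problem is \coNEXP-complete for three variables and \PSPACE-complete for two. Unifiability is \NEXP-complete for one variable and two parameters. Upper and lower bounds both use an initial part of the Rieger-Nishimura ladder of logarithmic length. For the modal logics \lgc{K4}, \lgc{S4}, \lgc{GL} and \lgc{Grz}, admissibility is \coNEXP-complete with a single variable.
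\end{abstract}

\maketitle

\section{Introduction}

An inference rule is admissible in a logic if the theorems of the logic are closed under all of its substitution instances. In classical logic, a rule $\varphi/\psi$ is admissible only if $\varphi\to\psi$ is a theorem. Intuitionistic propositional logic \IPC{} has further admissible rules, for example Harrop's rule $\neg x\to(y\vee z)\,/\,(\neg x\to y)\vee(\neg x\to z)$ \cite{Har60}. Friedman \cite{Fri75} asked whether they can be recognized by an algorithm, and V.~Rybakov \cite{Ryb84} showed that they can. The task is harder than recognizing theorems, unless $\PSPACE=\NEXP$. Derivability in \IPC{} is \PSPACE-complete \cite{Sta79}, whereas admissibility is \coNEXP-complete by a theorem of Je\v{r}\'abek \cite{Jer07}.

For derivability it is known how many variables it takes to reach the full complexity. In \IPC{} the answer is two \cite{Ryb06}, since the one-variable fragment is in \LOGDCFL{} \cite{MW10}. In the modal logics \lgc{K4}, \lgc{S4}, \lgc{GL} and \lgc{Grz} one variable is enough \cite{Hal95,CR03}. These lower bounds replace the variables of a formula by formulas in few variables. That method does not carry over to rules, because a substitution instance of an inadmissible rule may well be admissible. The known \coNEXP-hardness proofs use more and more variables. To our knowledge, the complexity of admissibility for any fixed number $k\geq2$ of variables has remained open between \PSPACE{} and \coNEXP.

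In this paper, we close this gap for every $k$. Admissibility in \IPC{} is \coNEXP-complete for rules with three variables. For rules with two variables it is only \PSPACE-complete, so the threshold differs from the one for derivability. The jump from two to three variables also has a form that needs no complexity assumption. A formula with two variables has a complete set of polynomially many unifiers, and a formula with three variables may need doubly exponentially many.

The classification extends to rules with parameters, i.e.\ with atoms that substitutions must leave fixed. In particular, it is \NEXP-complete to decide whether an equation in one unknown has a solution in the free Heyting algebra on two generators. Our lower bound also applies to the Gabbay-de Jongh logics with three variables, and to \lgc{K4}, \lgc{S4}, \lgc{GL} and \lgc{Grz} with one variable.

We build on Ghilardi's description of admissibility by formulas with the extension property \cite{Ghi99}. For two variables, Bezhanishvili and de Jongh \cite{BdJ12} described these formulas by means of the top part of the universal model. We add that polynomially many of them, each of polynomial length, suffice for a given rule. This depends on the logarithmic bound of Mundhenk and Wei\ss{} \cite{MW10} for the Rieger-Nishimura index of a formula. The closest lower bounds are those of Je\v{r}\'abek \cite{Jer07,Jer20}. In \cite{Jer20} he bounds the number of parameters in modal rules by a constant and leaves the number of variables unbounded. The idea of storing an exponentially long certificate in the choices of a unifier at new roots is his. Lukashov \cite{Luk26} recently used it with dependency quantified Boolean formulas, as we do. What is new in our reduction is that two atoms provide all addresses and a single variable holds the whole certificate.

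Section~\ref{sec:prelims} fixes the notation. Section~\ref{sec:tools} recalls the Rieger-Nishimura ladder and proves the criterion for admissibility that we use. Section~\ref{sec:main} contains the lower and upper bounds for \IPC. In Section~\ref{sec:other} we transfer the lower bound to superintuitionistic and modal logics. Section~\ref{sec:conclusion} collects the resulting classification.

\section{Preliminaries}\label{sec:prelims}

\subsection*{Complexity}
Hardness refers to polynomial-time many-one reductions. \NEXP{} is nondeterministic time $2^{n^{O(1)}}$. A set is in \LOGDCFL{} if a deterministic polynomial-time machine decides it with logarithmic work space and an unbounded stack. We have
\[
\LOGDCFL\subseteq\PTIME\subseteq\NP\subseteq\PSPACE\subseteq\NEXP\cap\coNEXP .
\]

\subsection*{Intuitionistic Propositional Logic (see e.g.\ \cite{CZ97})}
There are two kinds of \emph{atoms}, called \emph{variables} and \emph{parameters}. Formulas are built from atoms and $\bot$ with $\wedge$, $\vee$ and $\to$. We put $\neg\alpha:=\alpha\to\bot$ and $\top:=\neg\bot$. The empty conjunction is $\top$ and the empty disjunction is $\bot$. Formulas are written as strings, and the \emph{length} $|\alpha|$ counts the occurrences of atoms, $\bot$ and connectives.

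A \emph{model} over a set $A$ of atoms is a finite nonempty poset of \emph{states} together with sets $\val(w)\subseteq A$ such that $w\leq v$ implies $\val(w)\subseteq\val(v)$. If $w\leq v$, we say that $w$ \emph{sees} $v$. If $w<v$, then $v$ is a \emph{strict successor} of $w$. The states seen from $w$ form the \emph{cone} of $w$, which is a model with root $w$. A state $w$ satisfies an atom $p$ if $p\in\val(w)$, and no state satisfies $\bot$. Conjunction and disjunction are evaluated at the state itself. Finally, $w\models\alpha\to\beta$ if every state seen from $w$ that satisfies $\alpha$ also satisfies $\beta$.

Satisfaction at $w$ depends only on the cone of $w$, and it is inherited by the whole cone. A \emph{model of} $\alpha$ is a model all of whose states satisfy $\alpha$. We write $\vdash\alpha$ if $\alpha$ is a theorem of \IPC, that is, if every model is a model of $\alpha$. Hence $\vdash\alpha\to\beta$ if and only if every model of $\alpha$ is a model of $\beta$.

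Let $P$ be a property of states that depends only on the truth values of finitely many fixed formulas at the state. Then there is a formula $\No(P)$ such that, in every model,
\[
w\models\No(P)\quad\text{iff}\quad w\text{ sees no state with property }P .
\]
For a single pattern of truth values we take the implication from the conjunction of the true formulas to the disjunction of the false ones. In general we take the conjunction of these implications over the patterns that belong to $P$.

\subsection*{The Admissibility Problem}
A \emph{substitution} $\sigma$ replaces variables by formulas and fixes all parameters. For a model $\M$, the model $\sigma^*\M$ has the same poset, and it makes an atom $p$ true where $\M$ makes $\sigma p$ true. Then $\alpha$ holds at a state of $\sigma^*\M$ if and only if $\sigma\alpha$ holds there in $\M$. The phrase \emph{under $\sigma$} means that a notion is evaluated in $\sigma^*\M$.

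A \emph{unifier} of $\varphi$ is a substitution $\sigma$ with $\vdash\sigma\varphi$. The rule $\varphi/\psi$ is \emph{admissible} if every unifier of $\varphi$ is a unifier of $\psi$. For $k,l\in\mathbb{N}\cup\{\infty\}$ we study the following problems.

\dproblem{$\Adm(k,l)$}{$\langle\varphi,\psi\rangle$ with at most $k$ variables and $l$ parameters in total}{is $\varphi/\psi$ admissible?}
\dproblem{$\Unif(k,l)$}{$\varphi$ with at most $k$ variables and $l$ parameters}{does $\varphi$ have a unifier?}

The bounds restrict the input only, and unifiers may use any atoms. Note that $\varphi$ has a unifier if and only if $\varphi/\bot$ is not admissible. A unifier $\tau$ of $\varphi$ is \emph{at least as general} as $\sigma$ if there is a substitution $\theta$ with $\vdash\theta\tau x\leftrightarrow\sigma x$ for all variables $x$ of $\varphi$. A set of unifiers of $\varphi$ is \emph{complete} if for every unifier of $\varphi$ it contains one that is at least as general.

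\section{Properties of formulas with one atom and of unifiers}\label{sec:tools}

\subsection*{The Rieger-Nishimura ladder}
For an atom $a$ let
\[
\lambda_1:=\neg a,\qquad\mu_1:=a,\qquad
\lambda_{i+1}:=\lambda_i\to\mu_i,\qquad\mu_{i+1}:=\lambda_i\vee\mu_i .
\]
We write $\lambda_i(a)$ and $\mu_i(a)$ to display the atom. Both formulas have length at most $2^{i+1}$. The \emph{ladder} has the states $1,2,3,\dots$. State $m$ sees state $i$ if $m=i$ or $m\geq i+2$, and $a$ holds at state $1$ only. The ladder is infinite, but each of its cones is a model. Every state has at most two immediate successors.

\begin{theorem}[Nishimura \cite{Nis60}; in this form see {\cite[Section~3]{MW10}}]\label{thm:nishimura}
Every formula over $\{a\}$ is equivalent to $\bot$, to $\top$, or to some $\lambda_i$ or $\mu_i$. In the ladder, $m\models\lambda_i$ iff $m$ does not see $i$, and $m\models\mu_i$ iff $m\leq i$.
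\end{theorem}

Thus $\lambda_i$ defines the set $\{1,\dots,i-1,i+1\}$ and $\mu_i$ defines $\{1,\dots,i\}$. These are exactly the nonempty proper upward closed sets of the ladder. It follows that every upward closed set is defined by a formula, and that two formulas over $\{a\}$ that agree on the ladder are equivalent. In particular,
\begin{equation}\label{eq:ladder}
\bot\equiv\lambda_1\wedge\lambda_2,\qquad
\mu_i\equiv\lambda_{i+1}\wedge\lambda_{i+2},\qquad
\vdash\lambda_j\to\lambda_i\ \text{ for }j\leq i-2 .
\end{equation}

\begin{theorem}[Mundhenk and Wei\ss{} {\cite[Lemmas 3.2 and 3.3]{MW10}}]\label{thm:rank}
There is a constant $c$ such that every formula over $\{a\}$ of length at most $n$, where $n\geq2$, is equivalent to $\bot$, to $\top$, or to some $\lambda_i$ or $\mu_i$ with $i\leq c\log n$. Derivability of formulas over $\{a\}$ is in \LOGDCFL.
\end{theorem}

We need the following consequence for two atoms. Put $r(n):=\lceil c\log 3n\rceil+2$.

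\begin{lemma}\label{lem:guarded}
Let $\alpha$ be a formula over $\{a,b\}$ with $|\alpha|\leq n$. Then $a\to\alpha$ is equivalent to a conjunction of formulas $a\to\lambda_i(b)$ with $i\leq r(n)$.
\end{lemma}

\begin{proof}
Replacing $a$ by $\top$ in $\alpha$ gives a formula $\alpha'$ over $\{b\}$ of length at most $3n$, and $a\to\alpha$ is equivalent to $a\to\alpha'$. By Theorem~\ref{thm:rank} and \eqref{eq:ladder}, $\alpha'$ is equivalent to a conjunction of at most two formulas $\lambda_i(b)$ with $i\leq r(n)$.
\end{proof}

\subsection*{Types}
Let $S$ be a finite set of formulas that is closed under subformulas, and let $A$ be the set of its atoms. The \emph{type} of a state $w$ is $\tp(w):=\{\alpha\in S\mid w\models\alpha\}$. Let $\up(w)$ be the intersection of the types of the strict successors of $w$. Here and below, the intersection of no sets is $S$.

For $u\subseteq S$ and $v\subseteq A$ we define a set $t=\ext(u,v)\subseteq S$ by recursion on formulas. An atom is in $t$ iff it is in $v$, and $\bot\notin t$. Conjunctions and disjunctions are evaluated classically. An implication $\alpha\to\beta$ is in $t$ iff it is in $u$ and, in addition, $\alpha\notin t$ or $\beta\in t$. By induction on formulas, every state $w$ of a model over $A$ satisfies
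\begin{equation}\label{eq:ext}
\tp(w)=\ext(\up(w),\val(w))=\ext(\tp(w),\val(w)).
\end{equation}
For a set $T$ of subsets of $S$ let $\pi_T:=\No(\tp\notin T)$. The models of $\pi_T$ are the models all of whose types are in $T$.

\subsection*{The extension property}
Let $A$ be a finite set of atoms and let $\pi$ be a formula over $A$. Consider rooted models $\M_1,\dots,\M_s$ of $\pi$ over $A$, where $s\geq0$, and a set $B\subseteq A$ of parameters that hold at all their roots. We say that $\pi$ has the \emph{extension property} if there always is a set $X\subseteq A$ of variables that hold at all these roots such that a new root with valuation $B\cup X$ below the disjoint union of the $\M_i$ yields a model of $\pi$.

Without parameters, the next two lemmas are essentially due to Ghilardi \cite{Ghi99}. Versions with parameters appear in \cite{Jer15} for modal logics and in \cite{MP24} for \IPC. We give direct proofs of the form that we need.

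\begin{lemma}\label{lem:projective}
If $\pi$ has the extension property, then it has a unifier $\sigma$ with $\vdash\pi\to(x\leftrightarrow\sigma x)$ for all variables $x\in A$.
\end{lemma}

\begin{proof}
Let $S$ consist of $A$ and the subformulas of $\pi$, and let $T$ be the set of types that occur in models of $\pi$. Suppose that $u$ is an intersection of members of $T$ and that $B\subseteq u$ is a set of parameters. The extension property provides a type $g(u,B)\in T$ with $g(u,B)\subseteq u$ that has the form $\ext(u,B\cup X)$ for a set $X\subseteq u$ of variables. If $u\in T$ and $B$ is the set of all parameters in $u$, we choose $g(u,B)=u$. This is possible by \eqref{eq:ext}.

Let $\M$ be any model over $A$, and let $B(w)$ be the set of parameters true at $w$. We label the states from the top down by
\[
\lab(w):=\begin{cases}
\tp(w)&\text{if }w\models\pi,\\
g\bigl(\bigcap_{v>w}\lab(v),\,B(w)\bigr)&\text{otherwise.}
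\end{cases}
\]
By induction, $\lab(w)$ is in $T$, its parameters are those in $B(w)$, and $w\leq v$ implies $\lab(w)\subseteq\lab(v)$. Let $\M'$ be the model on the same poset with the valuation $\lab(w)\cap A$. By \eqref{eq:ext} and induction, $\lab(w)$ is the type of $w$ in $\M'$. Every member of $T$ contains $\pi$, so $\M'$ is a model of $\pi$. If $\M$ is a model of $\pi$, then $\M'=\M$. It remains to find a substitution $\sigma$ with $\sigma^*\M=\M'$ for all $\M$.

\begin{claim}
For every $t\in T$ there is a formula $\nu_t$ over $A$ such that, in every model, $w\models\nu_t$ iff $w$ sees no state with label $t$.
\end{claim}

\begin{claimproof}
We use downward induction on $|t|$. Call a member of $T$ \emph{large} if it has more than $|t|$ elements, and \emph{small} otherwise. Let $\hat u(w)$ be the intersection of the large labels of states seen from $w$. Put $\guess(w):=\tp(w)$ if $w\models\pi$, and $\guess(w):=g(\hat u(w),B(w))$ otherwise. This value depends only on the truth values at $w$ of the formulas in $S$ and of the formulas $\nu_{t'}$ for large $t'$. So we may define
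\[
\nu_t:=\No(\guess\text{ is small and differs from }t)\to\No(\guess=t).
\]

If all strict successors of $w$ have large labels, then $\guess(w)=\lab(w)$. This is clear if $w\models\pi$. Otherwise, if $\lab(w)$ is small, then $\hat u(w)=\bigcap_{v>w}\lab(v)$. If $\lab(w)$ is large, then $\hat u(w)=\lab(w)$, and the special choice of $g$ applies. In particular, $\guess(w)=\lab(w)$ whenever $\lab(w)$ is large.

Suppose that $w$ sees a state with label $t$, and let $v\geq w$ be a maximal such state. All its strict successors have large labels, so $\guess$ and $\lab$ agree on its cone. Hence $v$ satisfies the premise of $\nu_t$ and refutes the conclusion, and $w\not\models\nu_t$.

Conversely, let $v\geq w$ satisfy the premise and see a state $v'$ with $\guess(v')=t$. Then $\lab(v')$ is small. Let $v''\geq v'$ be a maximal state with a small label. Then $\guess(v'')=\lab(v'')$ is small, so it equals $t$ by the premise. Thus $w$ sees a state with label $t$.
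\end{claimproof}

Put $\sigma x:=\bigwedge\{\nu_t\mid t\in T,\ x\notin t\}$. Then $w\models\sigma x$ iff $x$ belongs to the labels of all states seen from $w$, that is, iff $x\in\lab(w)$.
\end{proof}

\begin{lemma}\label{lem:image}
Let $S$ be finite and closed under subformulas, and let $\sigma$ be a substitution. Let $T$ be the set of all types that occur under $\sigma$. Then $\pi_T$ has the extension property and $\sigma$ unifies $\pi_T$. For $\alpha\in S$ we have $\vdash\sigma\alpha$ iff $\vdash\pi_T\to\alpha$.
\end{lemma}

\begin{proof}
Every model $\sigma^*\M$ is a model of $\pi_T$. So $\sigma$ unifies $\pi_T$, and the types that occur in models of $\pi_T$ are exactly those in $T$. Both $\vdash\sigma\alpha$ and $\vdash\pi_T\to\alpha$ therefore say that $\alpha$ belongs to all members of $T$.

Let $\M_1,\dots,\M_s$ and $B$ be as in the definition of the extension property, and let $t_i\in T$ be the type of the root of $\M_i$. Choose rooted models $\mathcal{N}_i$ whose roots have type $t_i$ under $\sigma$. As $\sigma$ fixes parameters, these roots satisfy $B$. Put a root with valuation $B$ below the disjoint union of the $\mathcal{N}_i$. Under $\sigma$ it has a type $\ext(\bigcap_i t_i,B\cup X)\in T$ for some set $X\subseteq\bigcap_i t_i$ of variables. By \eqref{eq:ext}, a root with valuation $B\cup X$ below the $\M_i$ has the same type.
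\end{proof}

\begin{theorem}\label{thm:criterion}
Let $S$ be a finite set that is closed under subformulas and contains $\varphi$ and $\psi$, and let $A$ be its set of atoms. The rule $\varphi/\psi$ is not admissible iff some formula $\pi$ over $A$ with the extension property satisfies $\vdash\pi\to\varphi$ and $\nvdash\pi\to\psi$. In this case $\pi$ can be chosen of the form $\pi_T$.
\end{theorem}

\begin{proof}
If $\sigma$ unifies $\varphi$ but not $\psi$, apply Lemma~\ref{lem:image}. Conversely, given $\pi$, take $\sigma$ from Lemma~\ref{lem:projective}. It unifies $\varphi$. Since $\vdash\pi\to(\psi\leftrightarrow\sigma\psi)$, it does not unify $\psi$.
\end{proof}

The extension property can be tested on types.

\begin{lemma}\label{lem:test}
Let $H$ be a set of pairs $(u,v)$ with $u\subseteq S$ and $v\subseteq A$. Let $\pi$ be a formula over $A$ whose models are those in which $(\up(w),\val(w))\in H$ for all states $w$. From $S$ and $H$ one can compute the set $R$ of types that occur in models of $\pi$ and decide whether $\pi$ has the extension property. The time needed is polynomial in $2^{|S|}$ and in the total length of the formulas in $S$.
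\end{lemma}

\begin{proof}
The set $R$ is the least set with the following closure property: if $u$ is an intersection of members of $R$, $v\subseteq u\cap A$ and $(u,v)\in H$, then $\ext(u,v)\in R$. Indeed, $R$ has this property, since we can put a root with valuation $v$ below suitable cones. It is the least such set by \eqref{eq:ext} and induction from the top of a model. We compute $R$ in at most $2^{|S|}+1$ rounds, and in each round we find all intersections by closing under binary intersection.

The formula $\pi$ has the extension property iff for every intersection $u$ of members of $R$ and every set $B\subseteq u$ of parameters there is a set $X\subseteq u$ of variables with $(u,B\cup X)\in H$. This is checked by exhaustive search.
\end{proof}

\section{The complexity of admissibility for \IPC{} with few variables}\label{sec:main}

We start from a \NEXP-complete problem about Boolean functions and turn its instances into rules with three atoms $a$, $b$ and $x$. Here $x$ is a variable, while each of $a$ and $b$ may be a variable or a parameter. The lower bounds follow from this transformation. After that we prove the upper bounds.

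\subsection{Dependency quantified Boolean formulas}

A \emph{dependency quantified Boolean formula} $\Phi$ consists of universal variables $z_1,\dots,z_n$, existential variables $y_1,\dots,y_m$ with $m\geq1$, nonempty sets $D_1,\dots,D_m\subseteq\{1,\dots,n\}$, and clauses $C_1,\dots,C_q$ over these variables. A \emph{strategy} is a tuple $f=(f_1,\dots,f_m)$ of functions $f_j\colon\{0,1\}^{D_j}\to\{0,1\}$. Together with $d\in\{0,1\}^n$ it gives the assignment $z_i\mapsto d_i$, $y_j\mapsto f_j(d|_{D_j})$. The strategy is \emph{winning} if this assignment satisfies all clauses for every $d$.

\dproblem{\DQBF}{a dependency quantified Boolean formula $\Phi$}{does $\Phi$ have a winning strategy?}

\DQBF{} is \NEXP-complete \cite{PRA01}. Our conventions are no restriction. An arbitrary matrix is turned into clauses with auxiliary existential variables that depend on all $z_i$, and a dummy universal variable can be added to every $D_j$.

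\subsection{Dependency quantified formulas and rules with three atoms}\label{sec:reduction}

We first construct many independent formulas over $\{a,b\}$. Independent families in two variables also underlie \cite{Ryb06}. Ours comes from logarithmically many steps of the ladder. A \emph{binary tree} is a finite tree in which every state has at most two immediate successors. The \emph{join} of two rooted models is their disjoint union with a new root that satisfies no atom.

\begin{lemma}\label{lem:independent}
For $N\geq2$ one can compute, in time polynomial in $N$, formulas $\chi_1,\dots,\chi_N$ over $\{a,b\}$ with the following property. For every $e$ there is a model on a binary tree whose root refutes $\chi_e$ and satisfies all $\chi_{e'}$ with $e'\neq e$.
\end{lemma}

\begin{proof}
Let $s:=\lceil\log_2N\rceil$. Choose $N$ different sets $K_1,\dots,K_N\subseteq\{1,\dots,2s\}$, each of which contains exactly one element of every pair $\{2i-1,2i\}$. Put
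\[
\eta_i:=(b\to\mu_i(a))\to\bigl(b\vee(b\to\lambda_i(a))\bigr),
\qquad
\chi_e:=\bigvee_{i\in K_e}\eta_i .
\]
Each $\chi_e$ has length $O(s\,2^{2s})$, which is polynomial in $N$.

Let $\mathcal{L}_h$ be the cone of state $h$ of the ladder, unravelled into a binary tree, with $b$ true everywhere. Fix $e$. For every $h\in K_e$ put a new state that satisfies no atom below $\mathcal{L}_h$, and combine the resulting models by joins.

The states of the $\mathcal{L}_h$ satisfy $b$, and hence all $\eta_i$. For any other state $w$, let $h(w)$ be the largest $h$ such that $w$ sees $\mathcal{L}_h$. By Theorem~\ref{thm:nishimura}, $w\models b\to\mu_i(a)$ iff $h(w)\leq i$. Moreover, $w$ refutes $b\to\lambda_i(a)$ for $i=h(w)$, and satisfies it for $i>h(w)$. So $w$ satisfies the premise of $\eta_i$ and refutes its conclusion iff $i=h(w)$. The values $h(w)$ are exactly the elements of $K_e$. Therefore the root refutes $\eta_i$ iff $i\in K_e$. It refutes $\chi_{e'}$ iff $K_{e'}\subseteq K_e$, that is, iff $e'=e$.
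\end{proof}

Now let $\Phi$ be an instance of \DQBF. We use the set of \emph{markers}
\[
E:=\{1,\dots,m\}\cup\bigl(\{1,\dots,n\}\times\{0,1\}\bigr).
\]
Marker $j$ stands for the variable $y_j$, and the markers $(i,0)$ and $(i,1)$ stand for the two values of $z_i$. For $d\in\{0,1\}^D$ let $[d]:=\{(i,d_i)\mid i\in D\}$. Take formulas $\chi_e$, $e\in E$, from Lemma~\ref{lem:independent}, and put
\[
\varepsilon_e:=\Bigl(\bigwedge_{e'\neq e}\chi_{e'}\Bigr)\to\chi_e .
\]
A \emph{witness for $e$} is a state that refutes $\chi_e$ and satisfies all other $\chi_{e'}$. The \emph{view} of a state $w$ is
\[
V(w):=\{e\in E\mid w\text{ sees a witness for }e\}=\{e\in E\mid w\not\models\varepsilon_e\}.
\]
The following facts hold in every model, and thus also under every substitution.
\begin{itemize}
\item[(V1)] A witness for $e$ has the view $\{e\}$.
\item[(V2)] If the views of the strict successors of $w$ contain at least two markers in total, then $V(w)$ is the union of these views.
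\end{itemize}
Fact (V1) holds because the formulas $\chi_{e'}$ with $e'\neq e$ are true on the whole cone of a witness for $e$. In the situation of (V2), $w$ is not a witness by (V1), so it adds nothing to the union. The point of (V2) is that it does not depend on the valuation at $w$. A unifier cannot influence the view of such a state.

A \emph{$j$-state} is a state whose view contains $j$, contains no other element of $\{1,\dots,m\}$, and contains $(i,0)$ or $(i,1)$ for every $i\in D_j$. Equivalently, it satisfies $\gamma_j$ and refutes $\delta_j$, where
\[
\gamma_j:=\bigwedge_{j'\in\{1,\dots,m\}\setminus\{j\}}\varepsilon_{j'},
\qquad
\delta_j:=\varepsilon_j\vee\bigvee_{i\in D_j}\bigl(\varepsilon_{(i,0)}\wedge\varepsilon_{(i,1)}\bigr).
\]
The value of $x$ at $j$-states will encode the function $f_j$. To every literal $\ell$ we assign a formula $\ok(\ell)$, which says that the current state sees no evidence against $\ell$.
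\begin{align*}
\ok(z_i)&:=\varepsilon_{(i,0)},&\ok(y_j)&:=\gamma_j\to(x\vee\delta_j),\\
\ok(\neg z_i)&:=\varepsilon_{(i,1)},&\ok(\neg y_j)&:=(\gamma_j\wedge x)\to\delta_j .
\end{align*}
So $w\models\ok(y_j)$ iff $x$ is true at all $j$-states seen from $w$, and $w\models\ok(\neg y_j)$ iff $x$ is false at all of them. The formula $\kappa:=\bigwedge_{i=1}^n(\varepsilon_{(i,0)}\vee\varepsilon_{(i,1)})$ says that the view contains at most one value of each $z_i$. The rule for $\Phi$ is $\varphi_\Phi/\psi_\Phi$, where
\[
\varphi_\Phi:=\kappa\to\bigwedge_{h=1}^q\ \bigvee_{\ell\in C_h}\ok(\ell),
\qquad
\psi_\Phi:=\bigvee_{e\in E}\varepsilon_e .
\]
It can be computed from $\Phi$ in polynomial time.

Next we associate a substitution with every strategy $f$. A $j$-state has \emph{address} $d\in\{0,1\}^{D_j}$ if its view meets $D_j\times\{0,1\}$ in exactly $[d]$. A state is \emph{negative} if, for some $j$, it is a $j$-state with an address $d$ such that $f_j(d)=0$. This depends only on the view. So $\rho_f:=\No(\text{negative})$ is a formula over $\{a,b\}$. Let $\sigma_f$ map $x$ to $\rho_f$ and fix all other atoms. This substitution does not change views. Its size may be exponential, but it is not part of the reduction.

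\begin{lemma}\label{lem:address}
Under $\sigma_f$, a $j$-state with address $d$ satisfies $x$ iff $f_j(d)=1$.
\end{lemma}

\begin{proof}
Let $w$ be such a state. If $f_j(d)=0$, then $w$ is negative and refutes $\rho_f$. Conversely, let $w$ see a negative $j'$-state $v$. From $V(v)\subseteq V(w)$ it follows that $j'=j$ and that $v$ has address $d$. Hence $f_j(d)=0$.
\end{proof}

\begin{proposition}\label{prop:forward}
If $f$ is a winning strategy for $\Phi$, then $\sigma_f$ unifies $\varphi_\Phi$ but not $\psi_\Phi$.
\end{proposition}

\begin{proof}
We work under $\sigma_f$. Let $w$ be a state that satisfies $\kappa$. Choose $d\in\{0,1\}^n$ with $V(w)\subseteq\{1,\dots,m\}\cup[d]$. We show that $w\models\ok(\ell)$ for every literal $\ell$ that is true in the assignment given by $f$ and $d$. For the literals of $z_i$ this holds because $(i,1-d_i)\notin V(w)$. Every $j$-state seen from $w$ has address $d|_{D_j}$, so for the literals of $y_j$ it follows from Lemma~\ref{lem:address}. As $f$ is winning, every clause contains a true literal. Hence $\vdash\sigma_f\varphi_\Phi$.

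Combining the models of Lemma~\ref{lem:independent} by joins, we get a model on a binary tree whose root sees a witness for every marker. This root refutes $\psi_\Phi=\sigma_f\psi_\Phi$.
\end{proof}

\begin{proposition}\label{prop:backward}
If some substitution $\sigma$ unifies $\varphi_\Phi$ but not $\psi_\Phi$, then $\Phi$ has a winning strategy.
\end{proposition}

\begin{proof}
We work under $\sigma$. Some state refutes $\psi_\Phi$. So for every $e\in E$ there is a rooted model $\M_e$ whose root is a witness for $e$. By (V1), this root has the view $\{e\}$.

For $j\leq m$ and $d\in\{0,1\}^{D_j}$, start with $\M_j$ and join the models $\M_e$, $e\in[d]$, to it one after the other. Call the result $\M_{j,d}$. By (V2), its root has the view $\{j\}\cup[d]$, so it is a $j$-state. Let $f_j(d):=1$ if this root satisfies $x$, and $f_j(d):=0$ otherwise.

To see that $f$ is winning, let $d\in\{0,1\}^n$. Join all models $\M_{j,d|_{D_j}}$, $j\leq m$, and all models $\M_e$, $e\in[d]$, one after the other. By (V2), the root $w$ of the result has the view $\{1,\dots,m\}\cup[d]$. So $w\models\kappa$. Since $w\models\varphi_\Phi$, every clause contains a literal $\ell$ with $w\models\ok(\ell)$. This literal is true in the assignment given by $f$ and $d$. If $\ell$ is a literal of $z_i$, this holds because $(i,d_i)\in V(w)$. If $\ell$ is a literal of $y_j$, it holds because $w$ sees the root of $\M_{j,d|_{D_j}}$, a $j$-state at which $x$ has the value $f_j(d|_{D_j})$.
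\end{proof}

\subsection{Lower bounds}

\begin{theorem}\label{thm:hard}
$\Adm(k,l)$ is \coNEXP-hard if $k\geq1$ and $k+l\geq3$. $\Unif(1,2)$ is \NEXP-hard.
\end{theorem}

\begin{proof}
Let $x$ be a variable and let $a,b$ be two further atoms permitted by $k$ and $l$. By Propositions~\ref{prop:forward} and~\ref{prop:backward}, $\Phi\in\DQBF$ iff $\varphi_\Phi/\psi_\Phi$ is not admissible. If $a$ and $b$ are parameters, then every substitution fixes $\psi_\Phi$, and $\psi_\Phi$ is not a theorem. In this case $\Phi\in\DQBF$ iff $\varphi_\Phi$ has a unifier.
\end{proof}

The same construction gives an unconditional bound on the number of unifiers.

\begin{theorem}\label{thm:many}
For every $n\geq1$ there is a formula over $\{a,b,x\}$ of length polynomial in $n$ for which every complete set of unifiers has at least $2^{2^n}$ elements.
\end{theorem}

\begin{proof}
Let $\Phi$ have $m=1$, $D_1=\{1,\dots,n\}$, and the single clause $y_1\vee\neg y_1$. All $2^{2^n}$ strategies $f$ are winning, so all $\sigma_f$ unify $\varphi_\Phi$. Let $\tau$ be a unifier of $\varphi_\Phi$ that is at least as general as $\sigma_f$. It suffices to show that $\tau$ determines $f$.

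Fix $d\in\{0,1\}^n$. For $i\in\{0,1\}$ let
\[
\xi_i:=\No\bigl(\text{the view is }\{1\}\cup[d]\text{ and }x\text{ has the truth value }i\bigr).
\]
Suppose that $\tau$ unifies neither $\xi_0$ nor $\xi_1$. Then there are two rooted models whose roots have the view $\{1\}\cup[d]$ under $\tau$ and give $x$ different values. By (V2), the root of their join satisfies $\kappa$ under $\tau$. It refutes both $\ok(y_1)$ and $\ok(\neg y_1)$, which contradicts $\vdash\tau\varphi_\Phi$. So $\tau$ unifies at least one of $\xi_0$ and $\xi_1$.

Joins of the models of Lemma~\ref{lem:independent} provide a state with the view $\{1\}\cup[d]$. By Lemma~\ref{lem:address}, $\sigma_f$ does not unify $\xi_{f_1(d)}$, and hence neither does $\tau$. Thus $f_1(d)$ is the unique $i$ such that $\tau$ does not unify $\xi_i$.
\end{proof}

\subsection{Upper bounds}

The first bound is Je\v{r}\'abek's \cite{Jer07} in the case without parameters. It is no harder to obtain with parameters.

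\begin{theorem}\label{thm:nexp}
$\Adm(\infty,\infty)$ is in \coNEXP{} and $\Unif(\infty,\infty)$ is in \NEXP.
\end{theorem}

\begin{proof}
Let $S$ be the set of subformulas of $\varphi$ and $\psi$. Guess a set $T$ of subsets of $S$. By \eqref{eq:ext}, Lemma~\ref{lem:test} applies to $\pi_T$ with $H=\{(u,v)\mid\ext(u,v)\in T\}$. Accept if $\pi_T$ has the extension property, all types in $R$ contain $\varphi$, and some type in $R$ does not contain $\psi$. By Theorem~\ref{thm:criterion}, this accepts exactly the inadmissible rules. For unifiability take $\psi=\bot$.
\end{proof}

With two atoms there is much less to guess. If $a$ fails somewhere above a new root, and so does $b$, then the valuation at this root is forced to be empty. A choice is left only directly below states that all satisfy the same atom. There the model looks like the ladder in the other atom, and a formula of length $n$ distinguishes only $O(\log n)$ of its steps. In the next proposition, each of $a$ and $b$ is a variable or a parameter.

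\begin{proposition}\label{prop:list}
In time polynomial in $n$ one can compute a list $\Pi_n$ of formulas over $\{a,b\}$ with the extension property such that the following holds. Let $S$ be a set of formulas of length at most $n$ that is closed under subformulas and has the atoms $a$ and $b$. Then every formula $\pi_T$ for this $S$ that has the extension property is equivalent to a member of $\Pi_n$.
\end{proposition}

\begin{proof}
Let $r:=r(n)$. For $p\in\{a,b\}$ let $\bar p$ be the other atom, and put
\[
\Gamma_p:=\{a,b\}\cup\{p\to\lambda_i(\bar p)\mid1\leq i\leq r\}.
\]
The \emph{$p$-profile} of a state is the set of formulas in $\Gamma_p$ that it satisfies. If a state refutes $p\to\lambda_i(\bar p)$, then by \eqref{eq:ladder} it refutes $p\to\lambda_j(\bar p)$ for all $j\leq i-2$. So the set of refuted indices is empty, or it is determined by its maximum $i$ and by whether it contains $i-1$. This gives an explicit list $\mathcal{P}_p$ of at most $4(2r+1)$ subsets of $\Gamma_p$ that includes all $p$-profiles.

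A state is a \emph{$p$-border state} if all its strict successors satisfy $p$.

\begin{claim}\label{clm:profile}
The type of a $p$-border state with respect to $S$ is determined by its $p$-profile.
\end{claim}

\begin{claimproof}
Let $w$ be a $p$-border state and $u:=\{\alpha\in S\mid w\models p\to\alpha\}$. By Lemma~\ref{lem:guarded}, the profile determines $u$. It also determines $\val(w)$. If $w\models p$, then $u=\tp(w)$. If $w\not\models p$, then $u=\up(w)$. In both cases $\tp(w)=\ext(u,\val(w))$ by \eqref{eq:ext}.
\end{claimproof}

\begin{claim}\label{clm:omega}
For $P\in\mathcal{P}_p$ one can compute in polynomial time a formula $\omega_{p,P}$ such that $w\models\omega_{p,P}$ iff $w$ sees no $p$-border state with $p$-profile $P$.
\end{claim}

\begin{claimproof}
Write $N_P$ for $\No(\text{the $p$-profile is }P)$. If $p\in P$, then every state with profile $P$ is a $p$-border state, and we take $\omega_{p,P}:=N_P$. If $p\notin P$, we take
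\[
\omega_{p,P}:=\Bigl(\bigwedge\{N_{P'}\mid P'\in\mathcal{P}_p,\ P'\neq P,\ p\notin P'\}\Bigr)\to p .
\]
A $p$-border state with profile $P$ satisfies the premise and refutes $p$. Conversely, let $v$ satisfy the premise and refute $p$. A maximal state in the cone of $v$ that refutes $p$ is a $p$-border state, and by the premise its profile is $P$. The length of $\omega_{p,P}$ is $O(r^22^r)$, which is polynomial in $n$.
\end{claimproof}

For $F_a\subseteq\mathcal{P}_a$ and $F_b\subseteq\mathcal{P}_b$ put
\[
\pi(F_a,F_b):=\bigwedge_{P\in F_a}\omega_{a,P}\ \wedge\ \bigwedge_{P\in F_b}\omega_{b,P}.
\]
There are at most $2^{8(2r+1)}=n^{O(1)}$ such formulas. Let $\Pi_n$ consist of those that have the extension property. To recognize them, apply Lemma~\ref{lem:test} to the set $S'$ of subformulas of $\Gamma_a\cup\Gamma_b$, which has $O(r)$ elements. For $H$ take the pairs $(u,v)$ for which there is no $p\in\{a,b\}$ with $p\in u$ and $\ext(u,v)\cap\Gamma_p\in F_p$. By Claim~\ref{clm:omega}, this set describes the models of $\pi(F_a,F_b)$. The time needed is $2^{O(r)}=n^{O(1)}$.

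Now let $\pi_T$ be as in the statement, and let types refer to $S$ again. Let $F_p$ be the set of $p$-profiles of those $p$-border states, in arbitrary models, whose type is not in $T$. By Claims~\ref{clm:profile} and~\ref{clm:omega}, the models of $\pi(F_a,F_b)$ are those in which all $a$-border states and all $b$-border states have their types in $T$. This includes all models of $\pi_T$.

Conversely, take a model of $\pi(F_a,F_b)$. We show from the top down that every state $w$ has its type in $T$. We may assume that $w$ is neither an $a$-border nor a $b$-border state. Then some strict successor refutes $a$ and some strict successor refutes $b$, so $\val(w)=\emptyset$. By induction, the cones of the strict successors are models of $\pi_T$. Apply the extension property of $\pi_T$ to these cones, with $B=\emptyset$. The new root must have the empty valuation. So its type is $\ext(\up(w),\emptyset)=\tp(w)$, and this type is in $T$.

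Thus $\pi_T$ is equivalent to $\pi(F_a,F_b)$, which therefore belongs to $\Pi_n$.
\end{proof}

\begin{algorithm}[t]
\caption{Admissibility check for rules with two atoms.}\label{alg:two}
\begin{algorithmic}[1]
\REQUIRE formulas $\varphi$ and $\psi$ over $\{a,b\}$
\STATE $n:=\max\{|\varphi|,|\psi|\}$
\STATE compute the list $\Pi_n$
\FORALL{$\pi\in\Pi_n$}
\STATE \textbf{if} $\vdash\pi\to\varphi$ and $\nvdash\pi\to\psi$ \textbf{then} reject
\ENDFOR
\STATE accept
\end{algorithmic}
\end{algorithm}

\begin{theorem}\label{thm:two}
$\Adm(2,0)$ and $\Adm(1,1)$ are \PSPACE-complete. Every formula of length $n$ with at most two atoms has a complete set of $n^{O(1)}$ unifiers.
\end{theorem}

\begin{proof}
Let $S$ consist of $a$, $b$ and the subformulas of $\varphi$ and $\psi$. By Theorem~\ref{thm:criterion} and Proposition~\ref{prop:list}, Algorithm~\ref{alg:two} accepts exactly the admissible rules. It runs in polynomial time apart from its derivability tests, which need polynomial space \cite{Sta79}. For hardness, note that $\top/\psi$ is admissible iff $\vdash\psi$, and that derivability with two atoms is \PSPACE-hard \cite{Ryb06}.

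For the second statement, let $|\varphi|=n$. For every $\pi\in\Pi_n$ with $\vdash\pi\to\varphi$, let $\sigma_\pi$ be the unifier from Lemma~\ref{lem:projective}. It unifies $\varphi$. By Lemma~\ref{lem:image} and Proposition~\ref{prop:list}, an arbitrary unifier $\tau$ of $\varphi$ unifies one of these formulas $\pi$. Applying $\tau$ to $\vdash\pi\to(x\leftrightarrow\sigma_\pi x)$ gives $\vdash\tau x\leftrightarrow\tau\sigma_\pi x$ for every variable $x\in\{a,b\}$. So $\sigma_\pi$ is at least as general as $\tau$.
\end{proof}

For one variable the list does not even depend on $n$. It goes back to de Jongh \cite{dJ82}.

\begin{theorem}\label{thm:one}
$\Adm(1,0)$ is in \LOGDCFL.
\end{theorem}

\begin{proof}
The formulas $\top$, $x$, $\neg x$, $\neg\neg x$ and $\neg\neg x\to x$ have the extension property. For $\neg x$ we make $x$ false at the new root. For the others we make it true whenever monotonicity permits.

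Conversely, let $\pi$ over $\{x\}$ have the extension property, and let $U$ be the set that it defines in the ladder for $x$. The case $s=0$ shows that $U\neq\emptyset$. A state $m\geq4$ has the immediate successors $m-2$ and $m-3$, and at least one of them refutes $x$. So if both are in $U$, then $m\in U$. Hence $U$ is the whole ladder or one of $\{1\}$, $\{2\}$, $\{1,3\}$ and $\{1,2,4\}$. These are the sets defined by the five formulas. By Theorem~\ref{thm:criterion}, ten derivability tests decide admissibility, and Theorem~\ref{thm:rank} applies.
\end{proof}

Finally, we show that the second parameter in Theorem~\ref{thm:hard} is needed.

\begin{theorem}\label{thm:onepar}
$\Unif(k,1)$ is in \PTIME{} for every finite $k$, and $\Unif(\infty,1)$ is in \NP.
\end{theorem}

\begin{proof}
Let $a$ be the parameter, and let $S$ consist of $a$ and the subformulas of $\varphi$. If $\varphi$ has a unifier, then it has one whose values are formulas over $\{a\}$, since all other atoms can be replaced by $\bot$. By Theorem~\ref{thm:nishimura} and the remarks after it, $\varphi$ has a unifier iff some monotone valuation of its variables on the ladder makes $\varphi$ true everywhere. For a valuation put $u_m:=\tp(1)\cap\dots\cap\tp(m)=\up(m+2)$.

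\begin{claim}
The formula $\varphi$ has a unifier iff for some $m$ with $1\leq m\leq2|S|+1$ there is a monotone valuation of its variables on the states $1,\dots,m+2$ that makes $\varphi$ true at these states and satisfies $u_m=u_{m+2}$.
\end{claim}

\begin{claimproof}
The condition is necessary, because the chain $u_1\supseteq u_3\supseteq\dots\supseteq u_{2|S|+3}$ has two equal neighbours. Conversely, assume the condition. From $u_{m+2}\subseteq\tp(m+2)\subseteq\up(m+2)=u_m$ we get $\tp(m+2)=u_m$. Hence $\ext(u_m,\val(m+2))=u_m$. Give all states $j>m+2$ the valuation $\val(m+2)$. This makes $a$ false there, and it is monotone because $\val(m+2)\subseteq u_{m+2}$. By induction, every such $j$ has $\up(j)=u_{j-2}=u_m$, and hence $\tp(j)=u_m$. This type contains $\varphi$.
\end{claimproof}

A valuation as in the claim can be guessed and checked in polynomial time. Each variable ranges over $O(|S|)$ upward closed sets. So for finite $k$ all candidates can be tried.
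\end{proof}

\section{Some notes on superintuitionistic and modal logics}\label{sec:other}

The proof of Theorem~\ref{thm:hard} uses few properties of \IPC. Let $L$ be a consistent superintuitionistic logic or a consistent normal extension of \lgc{K4}. Unifiers and admissibility are defined with the theorems of $L$. We say that $L$ \emph{has joins} if it has the finite model property and, for any two finite rooted $L$-frames, their disjoint union with a new root below it is an $L$-frame. In the modal case it is enough that this holds with a reflexive root or with an irreflexive root.

Examples are \lgc{K4}, \lgc{S4}, \lgc{GL}, \lgc{Grz}, and the Gabbay-de Jongh logics \cite{GdJ74}, whose finite frames are those of branching at most $h$, for a fixed $h\geq2$ (see \cite{CZ97}).

If $L$ has joins, then every binary tree is an $L$-frame, in the modal case for a suitable choice of reflexive states. Indeed, $L$ has a one-state frame, and joins provide the states with two immediate successors. For a state with one immediate successor, join a frame with itself and identify the two copies. This yields a p-morphic image of an $L$-frame.

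\begin{theorem}\label{thm:si}
For every superintuitionistic logic with joins, admissibility of rules with three variables is \coNEXP-hard.
\end{theorem}

\begin{proof}
In Proposition~\ref{prop:forward}, $\sigma_f\varphi_\Phi$ is a theorem of \IPC{} and hence of $L$, and $\psi_\Phi$ is refuted on a binary tree. In Proposition~\ref{prop:backward}, the models $\M_e$ can be chosen on finite $L$-frames, and all other models are built from them by joins.
\end{proof}

In modal logic the valuation at a new root is never forced. This lets one variable do the work of all three.

\begin{theorem}\label{thm:modal}
For every normal extension of \lgc{K4} with joins, admissibility of rules with one variable is \coNEXP-hard.
\end{theorem}

\begin{proof}
All models in this proof are transitive. A state \emph{sees} itself and its successors. The operators $\Box^+\alpha:=\alpha\wedge\Box\alpha$ and $\Diamond^+\alpha:=\neg\Box^+\neg\alpha$ quantify over the states seen. We use no other modalities in the rule, so it does not matter which states are reflexive.

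We first replace Lemma~\ref{lem:independent}. Let $\alpha_0:=\Box^+x$. For $i\geq1$ let $\alpha_i:=x\wedge\Diamond^+\alpha_{i-1}$ if $i$ is even, and $\alpha_i:=\neg x\wedge\Diamond^+\alpha_{i-1}$ if $i$ is odd. Define $\beta_i$ in the same way with $x$ and $\neg x$ exchanged. For $1\leq e\leq N$ put
\[
\chi_e:=\neg\bigl(\Diamond^+\alpha_{2e}\wedge\Diamond^+\beta_{2(N-e)}\bigr).
\]
The model for $e$ consists of a root below two disjoint chains, on each of which the value of $x$ alternates. The first chain has $2e+1$ states, and $x$ is true at its top. The second has $2(N-e)+1$ states, and $x$ is false at its top. The root refutes $\chi_e$.

Only the top of the first chain satisfies $\alpha_0$. So a state that satisfies $\alpha_{2e'}$ begins a path of $2e'+1$ different states that ends at this top. At most $2e+2$ states are available for it, and hence $e'\leq e$. In the same way, $\beta_{2(N-e')}$ can hold at a state only if $e'\geq e$. Thus $\chi_{e'}$ holds everywhere for $e'\neq e$.

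Given $\Phi$, number the markers from $1$ to $N=|E|$. A \emph{witness for $e$} is now a state that refutes $\chi_e$ and satisfies $\Box^+\chi_{e'}$ for all $e'\neq e$. Put
\[
\varepsilon_e:=\Box^+\Bigl(\Bigl(\bigwedge_{e'\neq e}\Box^+\chi_{e'}\Bigr)\to\chi_e\Bigr).
\]
Define views, $j$-states, addresses, negative states, $\varphi_\Phi$ and $\psi_\Phi$ as in Section~\ref{sec:reduction}, but put $\Box^+$ in front of $\ok(y_j)$ and $\ok(\neg y_j)$. All these formulas keep their meaning, and (V1) and (V2) hold as before. The proof of Proposition~\ref{prop:backward} goes through with finite $L$-frames and their joins.

For the other direction let $f$ be a winning strategy. Let $\rho_f$ say that no negative state is seen, and let $\zeta$ say that the view contains at least two markers. Put
\[
\sigma_fx:=(\zeta\wedge\rho_f)\vee(\neg\zeta\wedge x).
\]

\begin{claim}
The models $\M$ and $\sigma_f^*\M$ have the same witnesses.
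\end{claim}

\begin{claimproof}
If $w$ refutes $\zeta$ in $\M$, then so does its whole cone, and the two models agree on this cone. By (V1), this applies to every witness of $\M$, which therefore remains a witness for the same marker. Now let $w$ be a witness for $e$ in $\sigma_f^*\M$. If $w$ satisfied $\zeta$ in $\M$, it would see witnesses for two markers in $\M$, and hence in $\sigma_f^*\M$. This contradicts (V1). So the models agree on the cone of $w$, and $w$ is a witness for $e$ in $\M$.
\end{claimproof}

So $\sigma_f$ does not change views. Every $j$-state satisfies $\zeta$, because $D_j\neq\emptyset$. At such a state, $x$ has under $\sigma_f$ the value of $\rho_f$, and Lemma~\ref{lem:address} holds with the same proof. As in Proposition~\ref{prop:forward}, $\sigma_f\varphi_\Phi$ holds in all transitive models and is a theorem of $L$. The formula $\sigma_f\psi_\Phi$ is equivalent to $\psi_\Phi$, which is refuted on a binary tree.
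\end{proof}

\section{Conclusion}\label{sec:conclusion}

For rules with at least one variable, the complexity of admissibility in \IPC{} depends only on the total number of atoms.

\begin{theorem}\label{thm:adm}
Let $k\geq1$ and $l\geq0$.
\begin{enumerate}
\item If $k+l=1$, then $\Adm(k,l)$ is in \LOGDCFL.
\item If $k+l=2$, then $\Adm(k,l)$ is \PSPACE-complete.
\item If $k+l\geq3$, then $\Adm(k,l)$ is \coNEXP-complete.
\end{enumerate}
\end{theorem}

Parts (1) and (2) are Theorems~\ref{thm:one} and~\ref{thm:two}. Part (3) combines Theorems~\ref{thm:hard} and~\ref{thm:nexp}. In the first two cases admissibility reduces to derivability in the same fragment. With three atoms, no polynomial-time reduction to derivability exists unless $\PSPACE=\NEXP$. Theorems~\ref{thm:many} and~\ref{thm:two} show the same threshold for the number of unifiers.

For unifiability, the threshold depends on the number of parameters.

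\begin{theorem}\label{thm:unif}
Let $k\geq1$.
\begin{enumerate}
\item If $l\leq1$, then $\Unif(k,l)$ is in \PTIME{} for finite $k$ and \NP-complete for $k=\infty$.
\item If $l\geq2$, then $\Unif(k,l)$ is \NEXP-complete.
\end{enumerate}
\end{theorem}

Part (1) follows from Theorem~\ref{thm:onepar} and the standard fact that a formula without parameters has a unifier iff it is classically satisfiable. Part (2) follows from Theorems~\ref{thm:hard} and~\ref{thm:nexp}. The values of a unifier can always be taken to be formulas in the parameters. So $\Unif(1,2)$ is the problem of solving an equation in one unknown in the free Heyting algebra on two generators.

\begin{theorem}\label{thm:modalconclusion}
In each of \lgc{K4}, \lgc{S4}, \lgc{GL} and \lgc{Grz}, admissibility of rules with one variable and no parameters is \coNEXP-complete.
\end{theorem}

Hardness is Theorem~\ref{thm:modal}, and the upper bound holds for all rules without parameters by \cite{Jer07,Jer20}. The one variable cannot be dropped unless $\PSPACE=\NEXP$. A rule $\varphi/\psi$ without variables is admissible iff $\varphi$ is not a theorem or $\psi$ is a theorem, and derivability in these four logics is in \PSPACE.

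Two cases are not covered by our proofs. Logics of directed frames, such as \lgc{KC} and \lgc{S4.2}, do not have joins, and we do not know how many variables their admissibility problems need in order to reach full complexity. For the Gabbay-de Jongh logics three variables give \coNEXP-hardness, and the case of two variables remains open.

\end{document}
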